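\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Undecidability of monotilings: a short proof]{A short proof of the undecidability of translational monotilings}
\author{Claude}
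\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C23, 03B25}

\begin{abstract}
Greenfeld and Tao proved that no algorithm decides whether a finite subset of $\Z^2\times G_0$, with $G_0$ a finite Abelian group, tiles a given periodic subset by translations. We give a short elementary proof, whose only outside ingredient is Berger's theorem on Wang tiles. Like the original, it passes through a Sudoku puzzle. Storing two $p$-adic digits in each cell, instead of one, reduces the structure theory of the puzzle to a comparison of two columns. Three explicit families of equations then turn the puzzle into a tiling problem.
\end{abstract}

\maketitle

\section{Introduction}

Wang \cite{wang} asked for an algorithm that determines whether a finite set of squares with colored edges can tile the plane so that the colors match. Berger \cite{Ber} showed that there is none, and Golomb \cite{golomb} transferred this result to tilings of $\Z^2$ by translates of several finite sets. For translates of a single finite set, the problem in $\Z^2$ is decidable, by a theorem of Bhattacharya \cite{BH}. Greenfeld and Tao enlarged the group to $\Z^2\times G_0$, with $G_0$ finite and Abelian. In this setting they obtained undecidability for two tiles \cite{GT21}, then an aperiodic single tile \cite{GT22}, and finally undecidability for a single tile \cite{GT23}. The purpose of this paper is to give a simpler proof of the last result.

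\subsection{Translational monotilings}
For subsets $A,F,E$ of an Abelian group, the \emph{tiling equation}
$$A\oplus F=E$$
means that $(a,f)\mapsto a+f$ is a bijection from $A\times F$ onto $E$. If it holds for some $A$, we say that $F$ \emph{tiles} $E$. A set is \emph{periodic} if it is invariant under a subgroup of finite index.

\subsection{Results}
We prove the main theorem of \cite{GT23} and its corollary, in their original generality.

\begin{theorem}[Undecidability in $\Z^2\times G_0$]\label{thm:main}
No algorithm, given a finite Abelian group $G_0$, a subset $E\subset G_0$ and a finite set $F\subset\Z^2\times G_0$, decides whether $F$ tiles $\Z^2\times E$.
\end{theorem}

\begin{corollary}[Undecidability in $\Z^d$]\label{cor:Zd}
No algorithm, given $d\geq3$, a periodic set $E\subset\Z^d$ and a finite set $F\subset\Z^d$, decides whether $F$ tiles $E$.
\end{corollary}

As in \cite{GT23}, both are proved by a computable many-one reduction from the Wang tiling problem.

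\subsection{Earlier proofs}
The proof in \cite{GT23} has three parts. The first classifies the solutions of a $p$-adic Sudoku puzzle. A counting argument locates a square on which a solution is affine, the affine structure is spread over the board, and a further analysis carries it from one $p$-adic scale to the next. The second part adapts an idea of Aanderaa and Lewis \cite{AL}: the puzzles for two primes are superposed, and the two valuations of an integer serve as the coordinates of a Wang tile. With the primes $53$ and $59$ suggested there, the board has $53^2\cdot59^2$ columns. The third part converts the puzzle into a tiling equation, through a library of ``weakly expressible'' properties.

More recently, OpenAI \cite{OAI} constructed an aperiodic tile in $\Z^3$ by encoding the one-prime puzzle with $G_0$ cyclic. Demaine and Langerman \cite{DL} adapted that encoding to prove the stronger theorem that tiling all of $\Z^3$ by one connected tile is undecidable. These works keep the Sudoku arguments of \cite{GT23}, and use a more elaborate encoding in order to control $G_0$.

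\subsection{Outline of the argument}
We follow the plan of \cite{GT23}, and take from it the Sudoku board, the rescaling (or ``Tetris'') move and the use of two primes. Each of the three parts is replaced by a shorter argument. We work with the primes $5$ and $7$ on a board of $14$ columns. Sections \ref{sec:domino} and \ref{sec:sudoku} set up the definitions, and the rest of the proof runs as follows.

\begin{itemize}
\item In Section \ref{sec:padic}, a cell records \emph{two} digits, namely the part of an integer prime to $p$, taken modulo $p^2$. The first scale of the solution is prescribed outright. Comparing the columns $n$ and $n\pm p$ then determines the next scale. No counting or spreading argument is needed.
\item In Section \ref{sec:decorated}, the Wang tiles matter in only two columns, and the matching rules are read off from three families of lines. We do not have to show that the tile in a cell depends only on its pair of valuations.
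\item In Section \ref{sec:encoding}, an allowed word is encoded by a standard basis vector together with its complement. This expresses an arbitrary rule in one step, without the library.
\end{itemize}

Several devices in Section \ref{sec:encoding} go back to Greenfeld and Tao: the use of a pair of complementary Boolean vectors \cite[Section 6]{GT23}, the expression of periodicity by a set and its complement \cite[Corollary 5.4]{GT22}, and the stacking of equations \cite[Theorem 1.15]{GT21}. The passage to $\Z^d$ is a pullback, as in \cite[Section 9]{GT21} and \cite{MSS}. We prove everything that we use, apart from Berger's theorem.

\subsection{Notation}
We write $\nu_p(m)$ for the exponent of the prime $p$ in a non-zero integer $m$, and $\uplus$ for a union that is required to be disjoint. An integer appearing in an equation in $\Z/q\Z$ stands for its residue.

\section{Domino problems}\label{sec:domino}

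\begin{definition}[Domino problem]
A \emph{domino problem} consists of a non-empty finite set $\cW$ and two relations $\cR_{\mathrm h},\cR_{\mathrm v}\subset\cW^2$. A \emph{domino function} on $Q\subset\Z^2$ is a map $T\colon Q\to\cW$ such that
$$(T(i,j),T(i+1,j))\in\cR_{\mathrm h},\qquad (T(i,j),T(i,j+1))\in\cR_{\mathrm v}$$
whenever the two points involved lie in $Q$. The problem is \emph{solvable} if there is a domino function on $\Z^2$.
\end{definition}

By translation and compactness, the problem is solvable as soon as there is a domino function on $\{0,\dots,k\}^2$ for every $k$. A set of Wang tiles defines a domino problem, in which the relations say that adjacent edges have the same color. Berger's theorem therefore takes the following form.

\begin{theorem}[Berger \cite{Ber}]\label{thm:berger}
No algorithm decides whether a given domino problem is solvable.
\end{theorem}

\section{Sudoku puzzles with periodic rules}\label{sec:sudoku}

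Our \emph{board} is $\B\coloneqq\{0,\dots,13\}\times\Z$. The letter $n$ always denotes a \emph{column}, that is, an element of $\{0,\dots,13\}$. A \emph{line} is a function $\ell(n)=a+bn$ with $a,b\in\Z$. We identify it with $(a,b)\in\Z^2$, so congruences between lines are understood coefficientwise. The \emph{word} of a function $S\colon\B\to\Sigma$ along $\ell$ is
$$S[\ell]\coloneqq\bigl(S(n,\ell(n))\bigr)_{0\leq n\leq13}\in\Sigma^{14}.$$

\begin{definition}[Sudoku puzzle]\label{def:puzzle}
A \emph{Sudoku puzzle} consists of a finite alphabet $\Sigma$, a period $q\geq2$, and a set $\cS_z\subset\Sigma^{14}$ of allowed words for each $z\in(\Z/q\Z)^2$. A \emph{solution} is a function $S\colon\B\to\Sigma$ such that
$$S[\ell]\in\cS_{\ell\bmod q}\quad\text{for every line }\ell.$$
\end{definition}

The dependence on $\ell\bmod q$ takes the place of the initial conditions in \cite{GT23}. Theorem \ref{thm:main} follows at once from Theorem \ref{thm:berger} and the next two statements.

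\begin{theorem}[From dominoes to Sudoku]\label{thm:A}
From a domino problem one can compute a Sudoku puzzle that has a solution if and only if the domino problem is solvable.
\end{theorem}

\begin{theorem}[From Sudoku to monotilings]\label{thm:B}
From a Sudoku puzzle one can compute a finite Abelian group $G_0$, a set $E\subset G_0$ and a non-empty finite set $F\subset\Z^2\times G_0$, such that $F$ tiles $\Z^2\times E$ if and only if the puzzle has a solution.
\end{theorem}

\section{A $p$-adic rule with two digits per cell}\label{sec:padic}

Fix $p\in\{5,7\}$. Define $f_p\colon\Z\to\Z/p^2\Z$ by
$$f_p(m)\coloneqq m/p^{\nu_p(m)}\bmod p^2\quad(m\neq0),\qquad f_p(0)\coloneqq1.$$
Then $f_p(pm)=f_p(m)$ for all $m$, and
\begin{equation}\label{eq:stable}
f_p(m+p^{r+1}h)=f_p(m)\quad\text{whenever }p^r\nmid m\text{ and }h\in\Z.
\end{equation}
We write $f_p\circ\ell$ for the word $(f_p(\ell(n)))_{0\leq n\leq13}$.

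\begin{definition}[$p$-adic solution]\label{def:padic}
A function $S\colon\B\to\Z/p^2\Z$ is a \emph{$p$-adic solution} if
\begin{itemize}
\item[(a)] $S(n,m)=m$ whenever $p\nmid m$;
\item[(b)] for every line $\ell$ there is a line $\ell'$ with $S[\ell]=f_p\circ\ell'$.
\end{itemize}
\end{definition}

The basic example is $S(n,m)=f_p(m)$. Call a line \emph{primitive} if it is non-zero modulo $p$. In (b) we may always take $\ell'$ primitive: dividing a line by $p$ does not change $f_p\circ\ell'$, and the zero line gives the same word as the constant line $1$.

\begin{lemma}[Recognizing a line]\label{lem:line}
Let $\ell,\ell'$ be primitive lines and let $j\in\{1,2\}$. If $\ell(n)\equiv\ell'(n)\pmod{p^j}$ in every column $n$ with $p\nmid\ell(n)\ell'(n)$, then $\ell\equiv\ell'\pmod{p^j}$.
\end{lemma}

\begin{proof}
The columns $0,1,2,3$ are distinct modulo $p$, so each of the two lines is divisible by $p$ in at most one of them. Hence $\ell-\ell'$ vanishes modulo $p^j$ at two points whose difference is prime to $p$.
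\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}[Rescaling]\label{prop:rescale}
For every $p$-adic solution $S$ there is a line $\lambda\equiv0\pmod p$ such that
$$S'(n,m)\coloneqq S\bigl(n,p(m-\lambda(n))\bigr)$$
is again a $p$-adic solution.
\end{proposition}

\begin{proof}
Since $S'[\ell]=S[p(\ell-\lambda)]$, condition (b) holds for any $\lambda$. To arrange (a), we study the errors
$$\delta_n(m)\coloneqq S(n,pm)-m\in\Z/p^2\Z\qquad(p\nmid m).$$

Fix a column $n$. As there are at least $2p$ columns, one of $n\pm p$ is also a column; call it $n'$. We claim that
\begin{equation}\label{eq:partner}
\delta_n(m)=\delta_{n'}(m')\in p\Z/p^2\Z\quad\text{whenever }p\nmid mm'(m'-m).
\end{equation}
Indeed, the cells $(n,pm)$ and $(n',pm')$ lie on a line $\ell$ of slope $\pm(m'-m)$, which is primitive. By (b), $S[\ell]=f_p\circ\ell'$ for some primitive $\ell'$. By (a), the lines $\ell$ and $\ell'$ agree modulo $p^2$ wherever neither is divisible by $p$. Lemma \ref{lem:line} now gives $\ell'=\ell+p^2\mu$ for some line $\mu$. Thus $\ell'(n)=p(m+p\mu(n))$, and so
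$$S(n,pm)=f_p(\ell'(n))=m+p\mu(n).$$
In other words, $\delta_n(m)=p\mu(n)$. In the same way $\delta_{n'}(m')=p\mu(n')$. Since $n\equiv n'\pmod p$, we have $\mu(n)\equiv\mu(n')\pmod p$, and \eqref{eq:partner} follows.

Given $m_1,m_2$ prime to $p$, choose $m'\not\equiv0,m_1,m_2\pmod p$. Then \eqref{eq:partner} gives $\delta_n(m_1)=\delta_{n'}(m')=\delta_n(m_2)$. So $\delta_n$ is a constant, which lies in $p\Z/p^2\Z$.

Finally, apply (b) to the constant line $p$. We obtain a primitive line $\ell''$ with
$$1+\delta_n=S(n,p)=f_p(\ell''(n))\quad\text{for all }n.$$
In particular $\ell''(n)\equiv1\pmod p$ whenever $p\nmid\ell''(n)$. By Lemma \ref{lem:line}, the line $\lambda\coloneqq\ell''-1$ is zero modulo $p$. Hence $\ell''(n)$ is never divisible by $p$, and the last display says that $\delta_n=\lambda(n)$ in $\Z/p^2\Z$. For $p\nmid m$ we conclude that $S'(n,m)=m-\lambda(n)+\delta_n=m$.
\end{proof}

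Iterating, we find that every solution looks like a shear of the basic example, to any finite depth.

\begin{proposition}[Structure of solutions]\label{prop:structure}
For every $p$-adic solution $S$ and every $r\geq1$ there is a line $\ell\equiv0\pmod{p^2}$ such that
\begin{equation}\label{eq:structure}
S(n,\ell(n)+m)=f_p(m)\quad\text{for all }n\text{ and all }m\text{ with }p^r\nmid m.
\end{equation}
Moreover, \eqref{eq:structure} remains true if $\ell$ is replaced by any line congruent to it modulo $p^{r+1}$.
\end{proposition}

\begin{proof}
For $r=1$ take $\ell=0$. To pass from $r$ to $r+1$, let $\lambda,S'$ be as in Proposition \ref{prop:rescale}, and let $\ell'$ be the line that the induction hypothesis provides for $S'$. Put $\ell\coloneqq p(\ell'-\lambda)$, which is zero modulo $p^2$. If $p\nmid m$, the required identity follows from (a). If $m=pm'$ with $p^r\nmid m'$, then
$$S(n,\ell(n)+m)=S'(n,\ell'(n)+m')=f_p(m')=f_p(m).$$
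This closes the induction. The last assertion follows from \eqref{eq:stable}.
\end{proof}

\section{From a domino problem to a decorated Sudoku puzzle}\label{sec:decorated}

We now prove Theorem \ref{thm:A}. Write $f\coloneqq(f_5,f_7)$ and $\nu\coloneqq(\nu_5,\nu_7)$. The integer $m\neq0$ will represent the point $\nu(m)$ of the domino board, so that multiplication by $5$ is a step to the right and multiplication by $7$ is a step up. Accordingly, given a domino problem $(\cW,\cR_{\mathrm h},\cR_{\mathrm v})$, we set
$$\cR_1\coloneqq\{(u,u):u\in\cW\},\qquad\cR_5\coloneqq\cR_{\mathrm h},\qquad\cR_7\coloneqq\cR_{\mathrm v}.$$
For $c\in\{1,5,7\}$, let $\ell_c(n)\coloneqq1+(c-1)n$ be the line through $(0,1)$ and $(1,c)$, and define a set of words by
$$\cU_c\coloneqq\{f\circ(t\ell_c):t\in\Z\setminus\{0\}\}.$$

\begin{definition}[The decorated puzzle]
The alphabet is $\Z/25\Z\times\Z/49\Z\times\cW$. A function $S=(S_5,S_7,w)$ from $\B$ to this alphabet is a solution if
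\begin{itemize}
\item[(i)] $S_5$ is a $5$-adic solution and $S_7$ is a $7$-adic solution;
\item[(ii)] for every line $\ell$ and every $c\in\{1,5,7\}$,
$$(S_5,S_7)[\ell]\in\cU_c\quad\Longrightarrow\quad\bigl(w(0,\ell(0)),\,w(1,\ell(1))\bigr)\in\cR_c.$$
\end{itemize}
\end{definition}

This is a Sudoku puzzle of period $35^2$ in the sense of Definition \ref{def:puzzle}. Indeed, Definition \ref{def:padic}(a), imposed on the cells of a line $\ell$, involves only $S[\ell]$ and $\ell\bmod35^2$, and the other conditions involve only $S[\ell]$. The three sets $\cU_c$ and the two sets of words allowed by Definition \ref{def:padic}(b) are finite, and do not depend on the domino problem. They can be stored in an algorithm once and for all, so the puzzle is computable from the domino problem.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose first that $T$ is a domino function on $\Z^2$. Put $g(m)\coloneqq T(\nu(m))$ for $m\neq0$ and $g(0)\coloneqq g(1)$, and define
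$$S(n,m)\coloneqq(f_5(m),f_7(m),g(m)).$$
Condition (i) is clear. For (ii), suppose that $f\circ\ell=f\circ(t\ell_c)$ with $t\neq0$. The constant lines $0$ and $1$ carry the same word of $S$, so we may assume $\ell\neq0$. Fix $p\in\{5,7\}$, and divide $\ell$ and $t$ by the largest possible powers of $p$ to obtain $\ell'$ and $t'$. The lines $\ell'$ and $t'\ell_c$ are primitive and $f_p\circ\ell'=f_p\circ(t'\ell_c)$. By Lemma \ref{lem:line},
$$\ell'(0)\equiv t',\qquad\ell'(1)\equiv ct'\pmod{p^2}.$$
As $p\nmid t'$ and $p^2\nmid c$, these two values are non-zero, with valuations $0$ and $\nu_p(c)$. Using both primes, we see that $\ell(0),\ell(1)\neq0$ and
$$\nu(\ell(1))=\nu(\ell(0))+\nu(c).$$
Since $\nu(c)$ is $(0,0)$, $(1,0)$, $(0,1)$ for $c=1,5,7$ respectively, the pair $(g(\ell(0)),g(\ell(1)))$ lies in $\cR_c$. Thus $S$ is a solution.

Conversely, let $(S_5,S_7,w)$ be a solution and let $k\geq0$. Proposition \ref{prop:structure}, with $r=k+3$, and the Chinese remainder theorem give a single line $\ell$ such that
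$$(S_5,S_7)(n,\ell(n)+m)=f(m)\quad\text{whenever }5^{k+3}\nmid m\text{ and }7^{k+3}\nmid m.$$
Let $t=5^i7^j$ with $0\leq i,j\leq k$. Since $1\leq\ell_c(n)\leq79<5^3$, we may take $m=t\ell_c(n)$ in every column. So the word of $(S_5,S_7)$ along $\ell+t\ell_c$ lies in $\cU_c$, and (ii) yields
\begin{equation}\label{eq:read}
\bigl(w(0,\ell(0)+t),\,w(1,\ell(1)+ct)\bigr)\in\cR_c\qquad(c=1,5,7).
\end{equation}
The case $c=1$ allows us to define
$$T(i,j)\coloneqq w(0,\ell(0)+5^i7^j)=w(1,\ell(1)+5^i7^j)\qquad(0\leq i,j\leq k).$$
The cases $c=5$ and $c=7$ of \eqref{eq:read} then say that $T$ is a domino function on $\{0,\dots,k\}^2$. As $k$ is arbitrary, the domino problem is solvable.
\end{proof}

\section{From a Sudoku puzzle to a monotiling problem}\label{sec:encoding}

In this section $\bar x\in(\Z/q\Z)^2$ denotes the residue of $x\in\Z^2$.

\subsection{Merging tiling equations}
We first show that a system of equations with periodic right-hand sides is no more general than one equation of the type in Theorem \ref{thm:main}.

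\begin{lemma}[Merging]\label{lem:merge}
Let $H$ be a finite Abelian group. For $1\leq j\leq J$, let $F_j\subset\Z^2\times H$ be finite and non-empty, and let $E_j\subset\Z^2\times H$ be invariant under $q\Z^2$. Put
\begin{align*}
G_0&\coloneqq H\times(\Z/q\Z)^2\times\Z/(J+1)\Z,\\
F&\coloneqq\{(x,v,\bar x,j):1\leq j\leq J,\ (x,v)\in F_j\},\\
E&\coloneqq\{(v,\bar x,j):1\leq j\leq J,\ (x,v)\in E_j\}.
\end{align*}
Then $F$ tiles $\Z^2\times E$ if and only if some $A\subset\Z^2\times H$ satisfies $A\oplus F_j=E_j$ for all $j$.
\end{lemma}

\begin{proof}
The last coordinate takes every non-zero value on $F$, and never vanishes on $E$. So if $\tilde A\oplus F=\Z^2\times E$, it vanishes on $\tilde A$. Specifying a set $\tilde A$ on which the last coordinate vanishes amounts to specifying the sets
$$A^t\coloneqq\{(x,v):(x,v,\bar x+t,0)\in\tilde A\},\qquad t\in(\Z/q\Z)^2.$$
For $j\neq0$, the representations of $(x,v,\bar x+t,j)$ in $\tilde A+F$ correspond to those of $(x,v)$ in $A^t+F_j$. The point $(x,v,\bar x+t,j)$ lies in $\Z^2\times E$ exactly when $(x,v)\in E_j-t$, a set which is well defined by periodicity. Hence $\tilde A\oplus F=\Z^2\times E$ if and only if
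$$A^t\oplus F_j=E_j-t\quad\text{for all }t\text{ and }j.$$
Given $\tilde A$, take $A\coloneqq A^0$. Given $A$, take $A^t\coloneqq A-\tilde t$, where $\tilde t\in\Z^2$ is any lift of $t$.
\end{proof}

\subsection{Encoding the puzzle}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If some $\cS_z$ is empty, the puzzle has no solution, and we output the unsolvable instance $G_0=\Z/2\Z$, $E=\{0\}$, $F=\{0\}\times G_0$. Otherwise the set
$$\Omega\coloneqq\{(z,u):z\in(\Z/q\Z)^2,\ u\in\cS_z\}$$
has $M\geq q^2\geq4$ elements. Define maps on $\Omega$ by $\kappa(z,u)\coloneqq z$ and $\theta_n(z,u)\coloneqq u_n$, the letter of $u$ in column $n$.

Recall that the points $x\in\Z^2$ are our lines. Two lines meet in column $n$ exactly when they differ by a multiple of $h_n\coloneqq(-n,1)$. Therefore the formula $\omega(x)=(\bar x,S[x])$ identifies the solutions $S$ of the puzzle with the functions $\omega\colon\Z^2\to\Omega$ such that
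\begin{equation}\label{eq:omega}
\kappa(\omega(x))=\bar x,\qquad\theta_n(\omega(x))=\theta_n(\omega(x-h_n))\qquad\text{for all }x,n.
\end{equation}

Let $H\coloneqq(\Z/(M+1)\Z)^\Omega$, with standard basis $(e_\alpha)_{\alpha\in\Omega}$ and all-ones vector $\one$. We encode $\alpha\in\Omega$ by the pair
$$B_\alpha\coloneqq\{e_\alpha,\ \one-e_\alpha\}\subset H.$$
Let $K\subset H$ be the subgroup of vectors with coordinate sum zero. The two elements of $B_\alpha$ have the distinct sums $1$ and $M-1$. So the sum
$$D\coloneqq B_\alpha\oplus K$$
is direct, and does not depend on $\alpha$.

A map $\theta$ from $\Omega$ to a finite set $Y$ induces a homomorphism $\hat\theta\colon H\to(\Z/(M+1)\Z)^Y$ sending $e_\alpha$ to $e_{\theta(\alpha)}$. This homomorphism preserves coordinate sums, so its kernel $K_\theta$ lies in $K$. The image
$$\hat\theta(B_\alpha)=\{e_{\theta(\alpha)},\ \hat\theta(\one)-e_{\theta(\alpha)}\}$$
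is determined by $\theta(\alpha)$. It also determines $\theta(\alpha)$, because $e_{\theta(\alpha)}$ is its only element of sum $1$. Thus
\begin{equation}\label{eq:observe}
B_\alpha\oplus K_\theta=B_\beta\oplus K_\theta\quad\Longleftrightarrow\quad\theta(\alpha)=\theta(\beta).
\end{equation}
In particular, for each $z\in(\Z/q\Z)^2$ we may define $D_z\coloneqq B_\alpha\oplus K_\kappa$, using any $\alpha$ with $\kappa(\alpha)=z$.

For $A\subset\Z^2\times H$, write $A_x\coloneqq\{v:(x,v)\in A\}$. Consider the following conditions, imposed for all $x\in\Z^2$, all $\alpha\in\Omega$ and all columns $n$:
\begin{align}
A_x\oplus\{v:v_\alpha=0\}&=\{v:v_\alpha\in\{0,1\}\},\label{eq:1}\\
A_x\oplus K_\kappa&=D_{\bar x},\label{eq:2}\\
\bigl(A_x\oplus(K\setminus K_{\theta_n})\bigr)\uplus\bigl(A_{x-h_n}\oplus K_{\theta_n}\bigr)&=D.\label{eq:3}
\end{align}
They form a finite system of equations $A\oplus F_j=E_j$, with the non-empty tiles
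$$\{0\}\times\{v:v_\alpha=0\},\qquad\{0\}\times K_\kappa,\qquad\bigl(\{0\}\times(K\setminus K_{\theta_n})\bigr)\cup\bigl(\{h_n\}\times K_{\theta_n}\bigr),$$
and with right-hand sides invariant under $q\Z^2$. All these data are computable from the puzzle. By Lemma \ref{lem:merge}, it remains to show that the solutions of this system are exactly the sets with $A_x=B_{\omega(x)}$, where $\omega$ obeys \eqref{eq:omega}.

Equations \eqref{eq:1} say that every coordinate maps $A_x$ bijectively onto $\{0,1\}$. Equivalently, $A_x=\{v,\one-v\}$ for some $v\in\{0,1\}^\Omega$. Equation \eqref{eq:2} then forces one of these two vectors to have sum $1$ modulo $M+1$, and a zero-one vector with $M$ entries and this sum is a basis vector. So every solution has the form $A_x=B_{\omega(x)}$ for some $\omega\colon\Z^2\to\Omega$.

Now let $A$ be any set of this form. It satisfies \eqref{eq:1}. By \eqref{eq:observe}, it satisfies \eqref{eq:2} if and only if $\kappa(\omega(x))=\bar x$. Since $A_x\oplus K=D$, the first term in \eqref{eq:3} is the complement of $A_x\oplus K_{\theta_n}$ in $D$. So \eqref{eq:3} holds if and only if $A_{x-h_n}\oplus K_{\theta_n}=A_x\oplus K_{\theta_n}$, which by \eqref{eq:observe} is the second condition in \eqref{eq:omega}.
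\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Passing to $\Z^d$}

\begin{proof}[Proof of Corollary \ref{cor:Zd}]
Take an instance $(G_0,E,F)$ produced by Theorem \ref{thm:B}. Choose a surjective homomorphism $\pi\colon\Z^e\to\Z^2\times G_0$ and generators $\gamma_1,\dots,\gamma_s$ of its kernel. The set $P\coloneqq\pi^{-1}(\Z^2\times E)$ is periodic. Let $F_0\subset\Z^e$ map bijectively onto $F$, fix $y\in F_0$, and form $F_i$ from $F_0$ by replacing $y$ with $y+\gamma_i$.

If $A\oplus F_0=A\oplus F_i=P$, then $A+y=A+y+\gamma_i$, since both sets are the complement of $A+(F_0\setminus\{y\})$ in $P$. Hence every solution of the system
$$A\oplus F_i=P\qquad(0\leq i\leq s)$$
has the form $\pi^{-1}(A')$. A set of this form is a solution exactly when $A'\oplus F=\Z^2\times E$.

Finally, $\bigcup_{i=0}^sF_i\times\{i+1\}$ tiles the periodic set $P\times(\Z\setminus(s+2)\Z)\subset\Z^{e+1}$ if and only if the system has a solution. Indeed, as in Lemma \ref{lem:merge}, every translation vector must have last coordinate in $(s+2)\Z$, and the tiling condition then says that the translation vectors at each such height solve the system. So an algorithm for the problem in the corollary would, by Theorems \ref{thm:A} and \ref{thm:B}, contradict Theorem \ref{thm:berger}.
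\end{proof}

\section{Further discussion and open problems}

As in \cite{GT23}, our set $E$ is a proper subset of $G_0$, and the rank of $G_0$ grows with the domino problem. We therefore do not recover the three-dimensional theorem of Demaine and Langerman \cite{DL}. Their argument needs $G_0$ to be cyclic, whereas \eqref{eq:observe} relies on adding together many coordinates with the same modulus.

\begin{question}
Is there a comparably short proof of Theorem \ref{thm:B} with $G_0$ cyclic and $E=G_0$?
\end{question}

The argument also says nothing about the question, raised in \cite{GT23}, of whether the problem is undecidable for some fixed group $G_0$.

\end{document}
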